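\documentclass[letterpaper, 12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bone}{\mathbf 1}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\lcm}{lcm}

\title{The Duffin--Schaeffer conjecture for random fractions}
\author{Claude}
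\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11J83, 11K60; Secondary: 60F20}
\keywords{Metric number theory, Duffin--Schaeffer conjecture,
Khintchine's theorem, random numerators}

\begin{document}

\begin{abstract}
  Suppose that for each denominator $n$ we may use only $f(n)$
  numerators, chosen at random. Ram\'irez (2020) conjectured that when
  $f$ is Euler's function, almost every choice obeys the same zero-one
  law as the reduced fractions. He also asked for which $f$
  Khintchine's theorem almost surely holds, with and without its
  monotonicity assumption. We disprove the conjecture and answer both
  questions. For non-decreasing $f$, the monotonic theorem always
  holds, and monotonicity can be dropped if and only if
  $f(n)/\log n\to\infty$ and $f(n)=O(n/(\log n)^c)$ for some
  $c>0$. These results come from a criterion that applies to every $f$
  and, almost surely, to all approximating functions at once. The set
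  of approximable numbers is null if a certain integral
  converges. Otherwise its measure is at least the radius of
  convergence of $\sum_{f(n)\geq 1} z^{f(n)}$, and this bound is
  attained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

We disprove the Random Duffin--Schaeffer Conjecture, posed by
Ram\'irez in~\cite[2020]{RamRandom}, and we determine what is true in
its place.

Fix a sequence of integers $0\leq f(n)\leq n$, infinitely many of them
nonzero. Independently for each $n$, let $P_n$ be a uniformly random
subset of $[n]=\set{1,\dots,n}$ with $f(n)$ elements. For
$\Psi:\NN\to\RR_{\geq 0}$, put
\begin{equation*}
  W^P(\Psi)=\set*{x\in[0,1] : \abs*{x-\frac an}<\Psi(n)
  \textrm{ for infinitely many $(a,n)$ with $a\in P_n$}}.
\end{equation*}
Adding up the lengths of the intervals involved suggests the law
\begin{equation}\label{eq:law}
  \Leb\parens*{W^P(\Psi)}=
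  \begin{cases}
    0 &\textrm{if } \sum_n f(n)\Psi(n)<\infty,\\
    1 &\textrm{if } \sum_n f(n)\Psi(n)=\infty.
  \end{cases}
\end{equation}
The conjecture~\cite[Conjecture~1.6]{RamRandom} says that if $f$ is
Euler's function $\varphi$, then almost surely~\eqref{eq:law} holds
for every $\Psi$. It is refuted by taking $\theta=0$ below.

\begin{theorem}\label{thm:phi}
  Let $f=\varphi$. There is a function $\Psi:\NN\to\RR_{\geq 0}$, not
  depending on $P$, such that
  \begin{equation}\label{eq:theta}
    \sum_{n=1}^\infty \parens*{\frac{\varphi(n)}{n}}^{\theta}\varphi(n)\Psi(n)=\infty
  \end{equation}
  for every $\theta<1$, and yet $\Leb(W^P(\Psi))=0$ almost surely. On
  the other hand, almost surely, every $\Psi$ that
  satisfies~\eqref{eq:theta} with $\theta=1$ has $\Leb(W^P(\Psi))=1$.
\end{theorem}

\begin{remark*}
  In a statement of the form ``almost surely, for every $\Psi$,'' a
  single event of probability one serves all $\Psi$. The function
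  $\Psi$ may therefore be chosen with knowledge of $P$.
\end{remark*}

Behind Theorem~\ref{thm:phi} is a criterion for arbitrary $f$. For
$S\subset\NN$, write
\begin{equation*}
  f(S)=\sum_{n\in S}f(n)\qquad\textrm{and}\qquad
  V(S)=\sum_{d=1}^\infty\varphi(d)
  \min\set[\Bigg]{1,\ \sum_{n\in S,\ d\mid n}\frac{f(n)}{n}}.
\end{equation*}
The first quantity counts the chosen fractions with denominators in
$S$. The second is, within a constant factor, the expected number of
distinct rational numbers among them. Define
\begin{equation*}
  I(\Psi)=\int_0^1 V\parens*{\set{n:\Psi(n)>t}}\,dt
  \qquad\textrm{and}\qquad
  R_f=\sup\set[\Bigg]{z\in[0,1] : \sum_{n:\,f(n)\geq 1}z^{f(n)}<\infty}.
\end{equation*}

\begin{theorem}\label{thm:main}
  For any $f$, the following statements almost surely hold for every
  $\Psi:\NN\to\RR_{\geq 0}$.
  \begin{enumerate}
  \item[(i)] If $I(\Psi)<\infty$, then $\Leb(W^P(\Psi))=0$.
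  \item[(ii)] If $I(\Psi)=\infty$ and $\Psi$ is non-increasing, then
    $\Leb(W^P(\Psi))=1$.
  \item[(iii)] If $I(\Psi)=\infty$, then $\Leb(W^P(\Psi))\geq R_f$.
  \end{enumerate}
  Moreover, there is almost surely a $\Psi$ with $I(\Psi)=\infty$ and
  $\Leb(W^P(\Psi))=R_f$.
\end{theorem}

If $f(n)/\log n\to\infty$, then $R_f=1$ and Theorem~\ref{thm:main} is
a zero-one law with no condition on $\Psi$. If
$f(n)=\lfloor\log n\rfloor$, then $R_f=1/e$, so the smallest positive
measure that a set $W^P(\Psi)$ can have is almost surely $1/e$. If $f$
is bounded, then $R_f=0$.

Ram\'irez asked whether there is any $f$ for which~\eqref{eq:law}
almost surely holds for all $\Psi$, and if so, which $f$ these
are~\cite[Question~1.7]{RamRandom}. Here is the answer.

\begin{theorem}\label{thm:which}
  The law~\eqref{eq:law} holds almost surely for every $\Psi$ if and
  only if $R_f=1$ and there is $\kappa>0$ such that
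  $V(S)\geq\kappa f(S)$ for all finite $S\subset\NN$. When $f$ is
  non-decreasing, these two conditions are equivalent, respectively,
  to
  \begin{equation}\label{eq:window}
    \frac{f(n)}{\log n}\to\infty
    \qquad\textrm{and}\qquad
    f(n)=O\parens*{\frac{n}{(\log n)^c}}\ \textrm{ for some } c>0.
  \end{equation}
  For arbitrary $f$, the conditions~\eqref{eq:window} are sufficient.
\end{theorem}

He also asked whether~\eqref{eq:law} is correct for every $f$ once
$\Psi$ is required to be monotonic~\cite[Question~1.5]{RamRandom}.

\begin{theorem}\label{thm:monotone}
  The law~\eqref{eq:law} holds almost surely for every non-increasing
  $\Psi$ if and only if there is $\kappa>0$ such that
  $V([N])\geq\kappa f([N])$ for all $N$. This condition is met if $f$
  is non-decreasing, and also if $f(n)=O(n/(\log n)^c)$ for some
  $c>0$. There are sequences $1\leq f(n)\leq n$ for which it is not
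  met.
\end{theorem}

\subsection{Context}

When $f(n)=n$ there is nothing random, and~\eqref{eq:law} for
monotonic $\Psi$ is Khintchine's theorem~\cite{Khintchine}. Duffin and
Schaeffer~\cite{DS} showed that it fails for general $\Psi$, because
the series may count one rational number many times. They proposed
keeping only the $\varphi(n)$ numerators coprime to $n$, and
conjectured that the series $\sum\varphi(n)\Psi(n)$ then gives the
right criterion. Koukoulopoulos and Maynard proved this
in~\cite[2020]{KM}.

They also deduced Catlin's conjecture~\cite[1976]{Catlin}, according
to which approximation with unrestricted numerators is governed by the
series $\sum_d\varphi(d)\sup_k\Psi(kd)$. For $f(n)=n$ and
$\Psi\leq 1$, this series equals $I(\Psi)$. Thus
Theorem~\ref{thm:main} extends Catlin's criterion to all $f$. Our
proof relies on~\cite{KM}.

\subsection{Approximation by random fractions}

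The Duffin--Schaeffer conjecture concerns one particular way of
selecting $\varphi(n)$ numerators for each $n$. Its random version
asks whether a typical selection does equally well. The closest
earlier results are the following.
\begin{itemize}
\item Ram\'irez~\cite[Theorem~1.2]{RamRandom} proved
  that~\eqref{eq:law} almost surely holds for all monotonic $\Psi$ if
  the average order of $f$ is linear, or is positive and bounded.
\item He also showed~\cite[Theorem~1.8]{RamRandom} that monotonicity
  is needed if $f(n)\log\log n/n\to\infty$. In that range he
  constructed $\Psi$ with $\sum f(n)\Psi(n)=\infty$ for which almost
  no number is approximable, even when all numerators are allowed.
\item Kaziulyt\.e and Ram\'irez~\cite{KR} studied a related model, in
  which each numerator is selected with a probability depending on the
  denominator. They obtained a Khintchine-type statement without
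  monotonicity when these probabilities decay fast enough. This is the
  nearest precedent for the sufficiency part of
  Theorem~\ref{thm:which}. A power of $\log n$ plays a similar role in
  the extra divergence theorems of~\cite{ALMTZ,Kaz}.
\end{itemize}
For $f=\varphi$, an example like the one in the second item is ruled
out by~\cite{KM}. Indeed, with the function $\Psi$ of
Theorem~\ref{thm:phi}, almost every number is approximable by reduced
fractions. It is the random choice that fails.

The inhomogeneous Duffin--Schaeffer conjecture has also been disproved
recently, by Hauke-Treuer, Maynard, and Pollington~\cite{HMP} and by
He and Liao~\cite{HL}. There the numerators are coprime to $n$ and the
centers of the intervals are shifted. We do not use those results.

\subsection{Idea of the proof}

Among $\varphi(n)$ random numerators, only about $\varphi(n)^2/n$ are
coprime to $n$. For Theorem~\ref{thm:phi} we need denominators with
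$\varphi(n)/n$ small whose unreduced fractions, taken together,
represent very few rational numbers. We use squarefree integers that
contain half of the primes from each of many dyadic ranges
(Lemma~\ref{lem:block}). Exchanging one prime for another shows that
every proper divisor of such an integer divides many others of about
the same size. Sets of a similar shape were used by Bondarenko and
Seip~\cite{BS} to produce large GCD sums.

For the divergence parts of Theorem~\ref{thm:main}, we first show that
almost every $x$ has infinitely many approximations in expectation
(Lemma~\ref{lem:expected}). To do so we collapse the problem into a
single auxiliary approximating function, to which~\cite{KM}
applies. Reductions of this kind are used for Catlin's conjecture
in~\cite{KM} and for systems of linear forms in~\cite{RamForms}. Our
auxiliary function is itself random.

This would suffice for one $\Psi$ fixed in advance. But there are
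uncountably many $\Psi$, and some are supported exactly where $P_n$ is
badly distributed. We therefore reveal the fractions in order of
decreasing $\Psi$, as in the proof of L\'evy's conditional
Borel--Cantelli lemma, and at each scale we take a union bound over
everything that $\Psi$ could have done so far. The loss at scale
$2^{-k}$ is about $2^{-k}$ times the logarithm of the number of
possibilities (Lemma~\ref{lem:uniform}). These losses can be made
summable if $\Psi$ is monotonic or if $f$ is large. When $f$ is small
we need the exact exponential rate. The chance that nearly all the
fractions with denominator $n$ fall in a set of measure $z$ is roughly
$z^{f(n)}$, and this is where $R_f$ enters.

\subsection{Hausdorff measure analogues}

Since Theorem~\ref{thm:main} is uniform in $\Psi$, the Mass
Transference Principle of Beresnevich and Velani~\cite{BV} extends it
to all Hausdorff measures simultaneously. By a dimension function we
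mean a continuous non-decreasing $h:\RR_{\geq 0}\to\RR_{\geq 0}$ that
vanishes at $0$ and nowhere else.

\begin{theorem}\label{thm:hausdorff}
  Suppose $R_f=1$. Almost surely, for every $\Psi$ tending to $0$ and
  every dimension function $h$ with $h(r)/r$ monotonic,
  \begin{equation*}
    \mathcal H^h\parens*{W^P(\Psi)}=
    \begin{cases}
      0 &\textrm{if } I(h\circ\Psi)<\infty,\\
      \mathcal H^h([0,1]) &\textrm{if } I(h\circ\Psi)=\infty.
    \end{cases}
  \end{equation*}
\end{theorem}

\subsection{Contents of the paper}

Section~\ref{sec:notation} fixes notation, and
Section~\ref{sec:ingredients} states the known results that we
use. The lemmas are in Section~\ref{sec:lemmas}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:main} and derive the other
theorems from it in Section~\ref{sec:rest}.

\section{Notation, conventions, and initial reductions}
\label{sec:notation}

Put $\rho(n)=f(n)/n$ and $\cN=\set{n: f(n)\geq 1}$. Only the values of
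$\Psi$ on $\cN$ matter. We split $\cN$ into
\begin{equation*}
  \cN_1=\set{n : 1\leq f(n)\leq\sqrt n}
  \qquad\textrm{and}\qquad
  \cN_2=\set{n : f(n)>\sqrt n}.
\end{equation*}

Before estimating the measure of $W^P(\Psi)$, we will always arrange
that $\Psi(n)\to 0$ along $\cN$. Replacing $[0,1]$ by $\TT=\RR/\ZZ$
then affects only the endpoints, so we work in $\TT$. We write
$B(x,r)$ for the open ball in $\TT$. For finite $S\subset\cN$, let
$D(S)$ be the number of distinct points $a/n\in\TT$ with $n\in S$ and
$a\in P_n$, and let
\begin{equation*}
  U(S,r)=\bigcup_{n\in S}\bigcup_{a\in P_n}B(a/n,r).
\end{equation*}

The group $\QQ/\ZZ$ has $\varphi(d)$ elements of order $d$, so
\begin{equation}\label{eq:Vpoints}
  V(S)=\sum_{y\in\QQ/\ZZ}\min\set[\Bigg]{1,\ \sum_{n\in S,\ ny=0}\rho(n)}.
\end{equation}
The set function $V$ is monotone and countably subadditive. It
satisfies
\begin{equation}\label{eq:Vtrivial}
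  \sum_{n\in S}\frac{\varphi(n)}{n}f(n)\leq V(S)\leq f(S)
  \qquad\textrm{and}\qquad V(\set{n})=f(n).
\end{equation}
It follows that $I(\Psi)\leq\sum_n f(n)\Psi(n)$, that
$I(\Psi)\leq\sum_j I(\Psi\bone_{A_j})$ for any partition $(A_j)$ of
$\NN$, and that changing finitely many values of $\Psi$ does not
affect whether $I(\Psi)$ is finite.

The \emph{levels} of $\Psi$ are the sets
\begin{equation*}
  S_1=\set{n\in\cN:\Psi(n)>1/2},\qquad
  S_k=\set{n\in\cN: 2^{-k}<\Psi(n)\leq 2^{1-k}}\quad(k\geq 2).
\end{equation*}
For $0<t<1$, the set $\set{n\in\cN:\Psi(n)>t}$ contains $S_k$ if
$t\leq 2^{-k}$, and is disjoint from $S_k$ if $t\geq 2^{1-k}$. Hence
\begin{equation}\label{eq:levels}
  \frac12\sum_{k\geq 1}2^{-k}V(S_k)\leq I(\Psi)\leq 2\sum_{k\geq 1}2^{-k}V(S_k).
\end{equation}

The letter $p$ denotes a prime. Constants implied by $\ll$, $\gg$,
and $\asymp$ are absolute.

\section{Essential ingredients}
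\label{sec:ingredients}

The one deep input is the Duffin--Schaeffer conjecture
itself~\cite[Theorem~1]{KM}. Let $A'(d,r)$ be the union of the balls
$B(a/d,r)$ with $\gcd(a,d)=1$.

\begin{proposition}[Koukoulopoulos--Maynard]\label{prop:KM}
  If $\Delta:\NN\to\RR_{\geq 0}$ satisfies
  $\sum_d\varphi(d)\Delta(d)=\infty$, then almost every $x\in\TT$ lies
  in $A'(d,\Delta(d))$ for infinitely many $d$.
\end{proposition}

For $a\in[n]$, let $\xi_{a,n}$ be the indicator of the event
$a\in P_n$. It has mean $\rho(n)$. These variables are not
independent, but the following substitute is enough.

\begin{proposition}[Negative association]\label{prop:NA}
  Let $F_1,\dots,F_s$ be non-negative functions of pairwise disjoint
  finite collections of the variables $\xi_{a,n}$. If the $F_j$ are all
  non-decreasing, or all non-increasing, then
  $\EE\prod_j F_j\leq\prod_j\EE F_j$.
\end{proposition}

\begin{proof}
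  Joag-Dev and Proschan~\cite[Section~2]{JP} show that a uniformly
  random permutation of a fixed vector is negatively associated, that
  independent unions of negatively associated families are negatively
  associated, and that such families satisfy the stated inequality for
  non-decreasing functions. For non-increasing functions, apply this
  to the sets $[n]\setminus P_n$.
\end{proof}

We also need the classical overlap estimate for unreduced fractions
(compare~\cite[Chapter~3]{Harman}).

\begin{proposition}[Overlap estimate]\label{prop:overlap}
  Let $A_n=\bigcup_{a\in[n]}B(a/n,r_n)$, where $0<r_n\leq 1/(2n)$. Then
  \begin{equation*}
    \Leb(A_n\cap A_m)\leq\Leb(A_n)\Leb(A_m)+2\gcd(n,m)\min\set{r_n,r_m}.
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $K$ be the convolution on $\RR$ of the indicators of
  $(-r_n,r_n)$ and $(-r_m,r_m)$, and let $\ell=\lcm(n,m)$. The
  differences $a/n-b/m$ represent each multiple of $1/\ell$ in $\TT$
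  exactly $\gcd(n,m)$ times, so
  $\Leb(A_n\cap A_m)=\gcd(n,m)\sum_{j\in\ZZ}K(j/\ell)$. Since $K$ is
  even and non-increasing on $[0,\infty)$, the sum is at most
  $\ell\int K+K(0)=4\ell r_nr_m+2\min\set{r_n,r_m}$.
\end{proof}

\section{Lemmas}
\label{sec:lemmas}

The first two lemmas compare $V(S)$ with $f(S)$. The lower bound comes
from counting fractions that are nearly reduced, a device that goes
back to Schmidt~\cite{Schmidt}; see also~\cite{Kaz}.

\begin{lemma}\label{lem:lower}
  For $n\in\cN$, let
  \begin{equation*}
    g(n)=f(n)\prod_{p\mid n,\ p>n/f(n)}\parens*{1-\frac1p}.
  \end{equation*}
  Then $V(S)\gg\sum_{n\in S}g(n)$ for every $S\subset\cN$. Furthermore:
  \begin{enumerate}
  \item[(a)] We have $g(n)\geq f(n)/2$ on $\cN_1$ and
    $g(n)\gg n^{1/3}$ on $\cN_2$. In particular, $V(S)\gg\#S$.
  \item[(b)] If $f(n)=O(n/(\log n)^c)$ for some $c>0$, then
    $\inf_{n\in\cN} g(n)/f(n)>0$.
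  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $y_n=\rho(n)^{-1/2}\geq 1$. For a fixed $d$, a multiple
  $n=bd\in S$ with $b\leq y_n$ has $\rho(n)\leq b^{-2}$. The sum of
  $\rho(n)$ over these multiples is thus less than $2$, and half of it
  is a lower bound for the minimum in the definition of $V(S)$. Using
  also $\varphi(n/b)\geq\varphi(n)/b$, we get
  \begin{equation}\label{eq:nearly}
    V(S)\geq\frac12\sum_{n\in S}\rho(n)\varphi(n)\sum_{b\mid n,\ b\leq y_n}\frac1b.
  \end{equation}

  Fix $C\geq 1$ such that $\sum_{p\leq x}(\log p)/p\leq C\log x$ for
  all $x\geq 1$, and take $x=y_n^{1/(2C)}$. Give weight $1/b$ to each
  squarefree $b\mid n$ whose prime factors are all at most $x$. The
  weighted mean of $\log b$ is
  \begin{equation*}
    \sum_{p\mid n,\ p\leq x}\frac{\log p}{p+1}\leq\frac12\log y_n.
  \end{equation*}
  By Markov's inequality, at least half of the total weight lies on
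  $b\leq y_n$. Together with Mertens' theorem, this gives
  \begin{equation*}
    \sum_{b\mid n,\ b\leq y_n}\frac1b
    \geq\frac12\prod_{p\mid n,\ p\leq x}\parens*{1+\frac1p}
    \gg\prod_{p\mid n,\ p\leq y_n^2}\parens*{1-\frac1p}^{-1}.
  \end{equation*}
  As $y_n^2=n/f(n)$, the first claim follows from~\eqref{eq:nearly}.

  If $n\in\cN_1$, then $n/f(n)\geq\sqrt n$ and the product defining
  $g(n)$ has at most one factor. If $n\in\cN_2$, then
  $g(n)\geq\varphi(n)/\sqrt n\gg n^{1/3}$. This proves (a).

  In (b) we may assume $c\leq 1$. For large $n\in\cN$ we have
  $n/f(n)\geq(\log n)^{c/2}$. The reciprocals of the primes between
  $(\log n)^{c/2}$ and $\log n$ sum to at most $\log(2/c)+O(1)$. The
  reciprocals of the prime factors of $n$ exceeding $\log n$ sum to
  $O(1)$, because there are $O(\log n)$ of them.
\end{proof}

\begin{lemma}\label{lem:block}
  There are absolute constants $c_1,c_2,u_0>0$ with the following
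  property. For all integers $L\geq 2$ and $u\geq u_0$, there are
  $Y\leq 4^{2^{Lu}}$ and a nonempty set $T\subset[Y,2Y)$ of integers
  greater than $2^u$ such that
  \begin{equation}\label{eq:blockphi}
    L^{-c_2}\leq\frac{\varphi(n)}{n}\leq L^{-c_1}\qquad(n\in T)
  \end{equation}
  and such that, for every $f$ and every $m\in\NN$,
  \begin{equation}\label{eq:blockV}
    V(mT)\leq\sum_{n\in T}\parens*{\frac{\varphi(n)}{n}f(mn)+3\cdot 2^{-u/2}\,mn}.
  \end{equation}
\end{lemma}

\begin{proof}
  For $u\leq i<Lu$, let $\mathcal P_i$ be the set of primes in
  $(2^i,2^{i+1}]$. If $u_0$ is large, then
  $\#\mathcal P_i\asymp 2^i/i$ and $\#\mathcal P_i\geq 2\cdot 2^{u/2}$.
  Let $\mathcal T$ consist of the squarefree integers that have
  exactly $\lfloor\#\mathcal P_i/2\rfloor$ prime factors in each
  $\mathcal P_i$ and no other prime factors. Every $n\in\mathcal T$
  satisfies $2^u<n\leq\prod_{p\leq 2^{Lu}}p\leq 4^{2^{Lu}}$. It also
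  satisfies~\eqref{eq:blockphi}, because
  \begin{equation*}
    \log\frac{n}{\varphi(n)}\asymp\sum_{p\mid n}\frac1p
    \asymp\sum_{u\leq i<Lu}\frac1i\asymp\log L.
  \end{equation*}
  Choose a power of two $Y$ for which the sum of the elements of
  $\mathcal T\cap[Y,2Y)$ is largest, and let $T=\mathcal T\cap[Y,2Y)$.

  Let $\mathcal D$ be the set of proper divisors of elements of
  $T$. Each $d\in\mathcal D$ divides $n/p$ for some $n\in T$ and some
  $p\mid n$, say $p\in\mathcal P_i$. For each of the at least
  $2^{u/2}$ primes $p'\in\mathcal P_i$ not dividing $n$, the integer
  $np'/p$ is a multiple of $d$ lying in
  $\mathcal T\cap[Y/2,4Y)$. By the choice of $Y$,
  \begin{equation}\label{eq:shadow}
    2^{u/2}\sum_{d\in\mathcal D}\varphi(d)
    \leq\sum_{n\in\mathcal T\cap[Y/2,4Y)}\ \sum_{d\mid n}\varphi(d)
    =\sum_{n\in\mathcal T\cap[Y/2,4Y)}n
    \leq 3\sum_{n\in T}n.
  \end{equation}

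  Now evaluate $V(mT)$ by~\eqref{eq:Vpoints}. There are
  $m\sum_{d\in\mathcal D}\varphi(d)$ points $y$ for which the order of
  $my$ belongs to $\mathcal D$, and each contributes at most $1$. For
  any other $y$, the equation $mny=0$ with $n\in T$ forces $my$ to
  have order exactly $n$. At most $m\varphi(n)$ points do this for a
  given $n$, so these points contribute at most
  $\sum_{n\in T}m\varphi(n)\rho(mn)$. With~\eqref{eq:shadow}, this
  proves~\eqref{eq:blockV}.
\end{proof}

\begin{lemma}\label{lem:expected}
  Let $S_1,S_2,\dots$ be finite subsets of $\cN$ with
  $\sum_k2^{-k}V(S_k)=\infty$. Then for almost every $x\in\TT$,
  \begin{equation*}
    \sum_{k\geq 1}\PP\parens*{x\in U(S_k,2^{-k})}=\infty.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let
  \begin{equation*}
    \sigma_k(x)=\sum_{n\in S_k}\rho(n)\,\#\set*{a\in[n]: a/n\in B(x,2^{-k})}.
  \end{equation*}
  Proposition~\ref{prop:NA}, applied to the functions $1-\xi_{a,n}$,
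  shows that
  \begin{equation*}
    \PP\parens*{x\in U(S_k,2^{-k})}\geq 1-e^{-\sigma_k(x)}
    \geq\tfrac12\min\set{1,\sigma_k(x)}.
  \end{equation*}
  So it is enough to prove that $\sum_k\sigma_k(x)$ diverges almost
  everywhere. Split each $S_k$ at $2^k$. By subadditivity, we may
  assume either that $S_k\subset(2^k,\infty)$ for all $k$, or that
  $S_k\subset[1,2^k]$ for all $k$.

  In the first case, every ball $B(x,2^{-k})$ contains at least
  $2^{1-k}n-1\geq 2^{-k}n$ of the points $a/n$, for each $n\in
  S_k$. Hence $\sigma_k(x)\geq 2^{-k}f(S_k)\geq 2^{-k}V(S_k)$ for
  every $x$, and we are done.

  In the second case, put
  $w_{d,k}=\min\set{1,\sum_{n\in S_k,\,d\mid n}\rho(n)}$, which is
  zero unless $d\leq 2^k$. Grouping the fractions by their reduced
  denominators gives
  \begin{equation}\label{eq:sigma}
    \sum_k\sigma_k(x)\geq\sum_{d,k}w_{d,k}\bone_{A'(d,2^{-k})}(x).
  \end{equation}
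  On a separate probability space, take independent variables
  $\eta_{d,k}\in\set{0,1}$ with means $w_{d,k}$, for $d\leq 2^k$. The
  variables $\eta_{d,k}\varphi(d)2^{-k}$ lie in $[0,1]$, and their
  means add up to $\sum_k2^{-k}V(S_k)=\infty$. Their sum is therefore
  almost surely infinite. Define
  \begin{equation*}
    \Delta(d)=\max_k\eta_{d,k}2^{-k}\geq\frac12\sum_k\eta_{d,k}2^{-k}.
  \end{equation*}
  Then $\sum_d\varphi(d)\Delta(d)=\infty$ almost surely, and whenever
  this happens Proposition~\ref{prop:KM} gives
  \begin{equation*}
    \sum_{d,k}\eta_{d,k}\bone_{A'(d,2^{-k})}(x)=\infty
  \end{equation*}
  for almost every $x$. By Fubini's theorem, for almost every $x$ this
  sum is almost surely infinite. Its expectation, which is the
  right-hand side of~\eqref{eq:sigma}, is then infinite too.
\end{proof}

\begin{lemma}\label{lem:tail}
  Let $S\subset\cN$ be finite, let $r=2^{-k}$ with $k\geq 1$, and put
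  $\pi(x)=\PP(x\in U(S,r))$. For any fixed measurable $G\subset\TT$
  and any $s\geq 0$,
  \begin{equation*}
    \PP\parens*{\Leb\parens*{G\cap U(S,r)}<\frac12\int_G\pi(x)\,dx-2rs}\leq e^{-s}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $U=U(S,r)$. For $y\in[0,2r)$, let
  \begin{equation*}
    X_y=\sum_{x\in G\cap(y+2r\ZZ)}\parens*{\tfrac12\pi(x)-\bone_U(x)},
  \end{equation*}
  where $y+2r\ZZ$ is regarded as a set of $2^{k-1}$ points of
  $\TT$. The variable $\bone_U(x)$ is a non-decreasing function of
  those $\xi_{a,n}$ with $n\in S$ and $a/n\in B(x,r)$, and the balls
  $B(x,r)$ occurring in $X_y$ are disjoint. Also
  $\EE e^{-\bone_U(x)}=1-(1-e^{-1})\pi(x)\leq e^{-\pi(x)/2}$. So
  Proposition~\ref{prop:NA} gives $\EE e^{X_y}\leq 1$. The average of
  $X_y$ over $y\in[0,2r)$ is
  \begin{equation*}
    X=\frac{1}{2r}\parens*{\frac12\int_G\pi(x)\,dx-\Leb(G\cap U)}.
  \end{equation*}
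  By Jensen's inequality $\EE e^X\leq 1$, and hence
  $\PP(X>s)\leq e^{-s}$.
\end{proof}

In the next lemma, $c(S)$ measures how much information it takes to
specify the set $S$.

\begin{lemma}\label{lem:uniform}
  Let $\mathcal F$ be a family of finite subsets of $\cN$ that
  includes the empty set. Let $c:\mathcal F\to\RR_{\geq 0}$ satisfy
  $c(\emptyset)=0$ and $Z:=\sum_{S\in\mathcal F}e^{-c(S)}<\infty$.
  Almost surely, for every sequence of pairwise disjoint sets
  $S_1,S_2,\ldots\in\mathcal F$ with
  \begin{equation}\label{eq:cheap}
    \sum_k2^{-k}V(S_k)=\infty\qquad\textrm{and}\qquad\sum_k2^{-k}c(S_k)<\infty,
  \end{equation}
  the set $\limsup_kU(S_k,2^{-k})$ has full measure.
\end{lemma}

\begin{proof}
  Put $L=\log(2Z)$. Given $1\leq j\leq k$ and pairwise disjoint
  $S_j,\dots,S_k\in\mathcal F$, write
  \begin{equation*}
    U_i=U(S_i,2^{-i}),\qquad \pi_k(x)=\PP(x\in U_k),\qquad
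    G_{j,k}=\TT\setminus(U_j\cup\dots\cup U_{k-1}),
  \end{equation*}
  and consider the inequality
  \begin{equation}\label{eq:gain}
    \Leb(G_{j,k}\cap U_k)\geq\frac12\int_{G_{j,k}}\pi_k(x)\,dx
    -2^{1-k}\parens[\bigg]{Lk+\sum_{i=j}^kc(S_i)}.
  \end{equation}
  The set $G_{j,k}$ is independent of $(P_n)_{n\in S_k}$. Conditioning
  on it and using Lemma~\ref{lem:tail}, we see that~\eqref{eq:gain}
  fails with probability at most $e^{-Lk}\prod_{i=j}^ke^{-c(S_i)}$. The
  sum of these bounds over all $j$, $k$, and $S_j,\dots,S_k$ is at
  most $\sum_kkZ^ke^{-Lk}=\sum_kk2^{-k}<\infty$. By the
  Borel--Cantelli lemma, there is almost surely a $k_0$ such
  that~\eqref{eq:gain} holds for every choice with $k\geq k_0$. Fix a
  $P$ with this property.

  Let $(S_k)$ satisfy~\eqref{eq:cheap}, let $j\geq k_0$, and let
  $G=\TT\setminus\bigcup_{k\geq j}U_k$. The sets $G_{j,k}\cap U_k$
  with $k\geq j$ are pairwise disjoint, and $G\subset G_{j,k}$.
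  Summing~\eqref{eq:gain} over $k\geq j$ yields
  \begin{equation*}
    \frac12\int_G\sum_{k\geq j}\pi_k(x)\,dx\leq 1+4L+4\sum_i2^{-i}c(S_i)<\infty.
  \end{equation*}
  Each $\pi_k$ is determined by the set $S_k$ alone, and by
  Lemma~\ref{lem:expected} the integrand is infinite almost
  everywhere. So $G$ is null. This holds for every $j\geq k_0$, which
  proves the lemma.
\end{proof}

The last lemma says that a set of measure less than $\alpha$ can
rarely cover a proportion $\alpha$ of the fractions with a given
denominator.

\begin{lemma}\label{lem:grid}
  Let $E\subset\TT$ be measurable with $\Leb(E)<\alpha$. Let
  $\mathcal B\subset\NN$, and suppose that for each $n\in\mathcal B$
  there is $r_n>0$ such that $B(a/n,r_n)\subset E$ for at least
  $\alpha n$ values of $a\in[n]$. Then
  $\sum_{n\in\mathcal B}\sqrt n\,r_n<\infty$.
\end{lemma}

\begin{proof}
  We have $r_n<1/(2n)$ for all $n\in\mathcal B$, since otherwise
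  $\Leb(E)\geq\alpha$. With $A_n$ as in
  Proposition~\ref{prop:overlap}, it follows that $\Leb(A_n)=2nr_n$
  and $\Leb(A_n\cap E)\geq\alpha\Leb(A_n)$. Let $N$ be a power of two,
  and put
  \begin{equation*}
    \mathcal B_N=\mathcal B\cap[N,2N),\qquad
    F=\sum_{n\in\mathcal B_N}\bone_{A_n},\qquad M=\int_\TT F.
  \end{equation*}
  Writing $\tau$ for the divisor function, we get from
  Proposition~\ref{prop:overlap} that
  \begin{equation*}
    \int_\TT(F-M)^2\leq 2\sum_{n\in\mathcal B_N}r_n\sum_{m<2N}\gcd(n,m)
    \leq 4N\sum_{n\in\mathcal B_N}r_n\tau(n)\ll N^{1/4}M.
  \end{equation*}
  By the Cauchy--Schwarz inequality,
  \begin{equation*}
    (\alpha-\Leb(E))M\leq\int_E(F-M)\ll(N^{1/4}M)^{1/2}.
  \end{equation*}
  Therefore
  $\sum_{n\in\mathcal B_N}\sqrt n\,r_n\leq MN^{-1/2}\ll(\alpha-\Leb(E))^{-2}N^{-1/4}$,
  and this is summable over the powers of two.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
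\label{sec:main}

\subsection{Convergence}

We claim that there is almost surely a constant $C_P$ such that
\begin{equation}\label{eq:distinct}
  D(S)\leq C_PV(S)\qquad\textrm{for all finite } S\subset\cN.
\end{equation}
It is enough to treat subsets of $\cN_1$ and of $\cN_2$ separately. If
$S\subset\cN_1$, then $D(S)\leq f(S)\ll V(S)$ by
Lemma~\ref{lem:lower}.

Let $S\subset\cN_2$. For $y\in\QQ/\ZZ$, let $\chi_y$ be the indicator
of the event that $y=a/n$ for some $n\in S$ and $a\in P_n$, so that
$D(S)=\sum_y\chi_y$. The $\chi_y$ are non-decreasing functions of
disjoint collections of the $\xi_{a,n}$, and $\EE\chi_y$ is at most
the term of~\eqref{eq:Vpoints} indexed by $y$. By
Proposition~\ref{prop:NA},
\begin{equation*}
  \EE\,2^{D(S)}\leq\prod_y(1+\EE\chi_y)\leq e^{V(S)}.
\end{equation*}
So the inequality $D(S)\log 2\leq V(S)+2\sum_{n\in S}\log n$ fails
with probability at most $\prod_{n\in S}n^{-2}$. Over all finite $S$,
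these probabilities sum to at most $\prod_n(1+n^{-2})<\infty$. Almost
surely, then, the inequality has only finitely many exceptions. Its
right-hand side is $\ll V(S)$ by Lemma~\ref{lem:lower}(a), and the
exceptions can be absorbed into $C_P$. This
proves~\eqref{eq:distinct}.

Now suppose $I(\Psi)<\infty$. By~\eqref{eq:levels} and
Lemma~\ref{lem:lower}(a), the levels $S_k$ of $\Psi$ are finite. Hence
$\Psi\to 0$ along $\cN$, and
$W^P(\Psi)\subset\limsup_kU(S_k,2^{1-k})$. Since
\begin{equation*}
  \sum_k\Leb\parens*{U(S_k,2^{1-k})}\leq 4C_P\sum_k2^{-k}V(S_k)<\infty,
\end{equation*}
part (i) follows from the Borel--Cantelli lemma.

\subsection{Divergence for monotonic functions}

Write $\cN=\set{n_1<n_2<\cdots}$. Let $\mathcal F$ consist of the
empty set and the sets $\set{n_i,n_{i+1},\dots,n_j}$ with $i\leq j$,
and give such a set the value $c=3\log j$. Then
$Z=1+\sum_jj^{-2}<\infty$. Fix a $P$ for which the conclusion of
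Lemma~\ref{lem:uniform} holds.

Let $\Psi$ be non-increasing with $I(\Psi)=\infty$, and put
$\Psi^*(n_j)=\min\set{\Psi(n_j),1/j}$. We check that
$I(\Psi^*)=\infty$. This is clear if $\Psi^*$ and $\Psi$ differ at
finitely many points of $\cN$. Otherwise $\Psi^*(n_j)=1/j$ for
infinitely many $j$, and for these $j$,
\begin{equation*}
  \int_0^{1/j}V\parens*{\set{\Psi^*>t}}\,dt\geq\frac{V(\set{n_1,\dots,n_j})}{j}\gg 1
\end{equation*}
by Lemma~\ref{lem:lower}(a). This is impossible for a convergent
integral.

The levels $S_k$ of $\Psi^*$ belong to $\mathcal F$. If $n_j\in S_k$,
then $j<2^k$, so $c(S_k)\leq 3k$. Thus~\eqref{eq:cheap} holds, and
$\limsup_kU(S_k,2^{-k})$ has full measure. This set is contained in
$W^P(\Psi^*)\subset W^P(\Psi)$, which proves (ii).

\subsection{Divergence with many numerators}

We turn to (iii). Because
$I(\Psi)\leq I(\Psi\bone_{\cN_1})+I(\Psi\bone_{\cN_2})$, we may assume
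that $\Psi$ is supported on one of $\cN_1$ and $\cN_2$. We begin with
$\cN_2$, where we obtain full measure.

Let $\mathcal F$ be the family of all finite subsets of $\cN_2$, with
$c(S)=2\sum_{n\in S}\log n$. Then $Z\leq\prod_n(1+n^{-2})<\infty$. Fix
a $P$ for which the conclusion of Lemma~\ref{lem:uniform} holds, and
let $\Psi$ be supported on $\cN_2$ with $I(\Psi)=\infty$.

We may replace $\Psi$ by $\min\set{\Psi,1/f}$ on $\cN_2$. Indeed,
either this changes finitely many values, or the new function equals
$1/f(n)$ for infinitely many $n\in\cN_2$. In the latter case,
\eqref{eq:Vtrivial} shows that the interval $[0,1/f(n)]$ contributes
at least $1$ to the integral, and these intervals shrink to a
point. Either way the integral still diverges. The levels $S_k$ of
$\Psi$ are now finite.

We thin out the levels in order to satisfy~\eqref{eq:cheap}. For
$J\subset\NN$, let $M(J)=\sum_k2^{-k}V(S_k\cap J)$. We have
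$M([N,\infty))=\infty$ for every $N$. Adding one integer $n\in S_k$ to
$J$ increases $M(J)$ by at most $2^{-k}f(n)\leq 1$. So each $N$ is the
left endpoint of a finite interval $J$ with $1\leq M(J)\leq 2$. Choose
such intervals $J_1,J_2,\dots$ successively, each so far to the right
that
\begin{itemize}
\item no level $S_k$ meets two of them, and
\item $\log n\leq 2^{-i}g(n)$ for all $n\in J_i\cap\cN_2$.
\end{itemize}
The first requirement can be met because the levels are finite, and
the second because of Lemma~\ref{lem:lower}(a). Put
$S_k'=S_k\cap\bigcup_iJ_i$. Then
$\sum_k2^{-k}V(S_k')=\sum_iM(J_i)=\infty$, while by
Lemma~\ref{lem:lower},
\begin{equation*}
  \sum_k2^{-k}c(S_k')\leq\sum_i2^{1-i}\sum_k2^{-k}\sum_{n\in S_k\cap J_i}g(n)
  \ll\sum_i2^{-i}M(J_i)<\infty.
\end{equation*}
Hence $\limsup_kU(S_k',2^{-k})$ has full measure, and so does
$W^P(\Psi)$.

\subsection{Divergence with few numerators}

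There is nothing to prove if $R_f=0$. Assume that $R_f>0$, so that
$f(n)\to\infty$ along $\cN$, and fix a rational
$\alpha\in(0,R_f)$. Since $I(\Psi)\leq\sum f(n)\Psi(n)$, the following
claim will complete the proof of (iii): almost surely, every $\Psi$
supported on $\cN_1$ with $\sum f(n)\Psi(n)=\infty$ has
$\Leb(W^P(\Psi))\geq\alpha$.

Choose $\beta$ and $z$ with $\alpha<\beta<z<R_f$. The product
$Z=\prod_{n\in\cN}(1+z^{f(n)})$ is finite. Choose $t\in(0,z-\beta)$,
and then $\delta,L>0$ and $n_0\geq 2$, so that
\begin{equation*}
  (\beta+t)t^{-\delta}\leq z,\qquad Zt^L\leq\frac12,\qquad
  \alpha n\leq\beta(n-\sqrt n)\quad(n\geq n_0).
\end{equation*}
We generate each $P_n$ by drawing its elements one at a time without
replacement. The claim does not involve the order of the draws, so by
Fubini's theorem it is enough to prove it on this larger probability
space.

Let $S_1,\dots,S_k$ be pairwise disjoint finite subsets of
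$\cN_1\cap[n_0,\infty)$, and let $F=f(S_1)+\dots+f(S_k)$. Reveal the
$F$ corresponding fractions one by one, ordered first by the index of
the set, then by denominator, and then by order of drawing. To each
fraction with denominator in $S_i$, attach the ball of radius
$2^{-i-1}$ around it. When a fraction with denominator $n$ is about to
be revealed, let $O$ be the union of the balls attached so far. Call
this step \emph{free} if $a/n\in O$ for fewer than $\alpha n$ values
of $a\in[n]$. Call the revealed fraction \emph{new} if it lies outside
$O$. Let $\nu_i$ be the number of new fractions with denominators in
$S_i$.

Whether a step is free is determined by the earlier steps. At a free
step the numerator is uniform among at least $n-\sqrt n$ values, so
the conditional probability that the fraction is not new is at most
$\beta$. By induction on the steps,
\begin{equation*}
  \EE\parens*{t^{\nu_1+\dots+\nu_k}\,\bone_{\textrm{all steps are free}}}\leq(\beta+t)^F.
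\end{equation*}
Markov's inequality now gives
\begin{equation*}
  \PP\parens*{\textrm{all steps are free and }\nu_1+\dots+\nu_k\leq\delta F-Lk}
  \leq z^Ft^{Lk}.
\end{equation*}
The sum of the right-hand side over all $(S_1,\dots,S_k)$ is at most
$Z^kt^{Lk}\leq 2^{-k}$. So there is almost surely a $k_0$ such that,
for all $k\geq k_0$ and all $(S_1,\dots,S_k)$,
\begin{equation}\label{eq:new}
  \textrm{all steps are free}\quad\Longrightarrow\quad
  \nu_1+\dots+\nu_k>\delta F-Lk.
\end{equation}
Fix an outcome with this property.

Suppose that $\Psi$ contradicts the claim. Replacing it by
$\min\set{\Psi,1/f}$ on $\cN_1$ preserves the divergence of
$\sum f(n)\Psi(n)$, so we may assume that $\Psi\leq 1$ and that its
levels are finite. Since $\Leb(W^P(\Psi))<\alpha$, there is
$N\geq n_0$ for which
\begin{equation*}
  E=\bigcup_{n\geq N}\bigcup_{a\in P_n}B(a/n,\Psi(n))
\end{equation*}
has measure less than $\alpha$. For $n$ in the $k$th level of $\Psi$,
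put $r_n=2^{-k-1}$, so that $\Psi(n)/4\leq r_n<\Psi(n)/2$. Let
$\mathcal B$ be the set of those $n$ for which $B(a/n,r_n)\subset E$
for at least $\alpha n$ values of $a\in[n]$. As $f(n)\leq\sqrt n$ on
$\cN_1$, Lemma~\ref{lem:grid} gives
$\sum_{n\in\mathcal B}f(n)\Psi(n)<\infty$. Let $S_k$ be the $k$th
level of $\Psi$ with the elements of $\mathcal B$ and the integers
below $N$ removed. Then
\begin{equation}\label{eq:stilldiv}
  \sum_k2^{-k}f(S_k)=\infty.
\end{equation}

Run the revealing process on $S_1,S_2,\dots$. Every step is free. To
see this, suppose that $a/n\in O$ at a step with denominator $n$. Then
$a/n$ is within $r_{n'}$ of an earlier fraction $a'/n'$, and
$r_n\leq r_{n'}$. Thus
\begin{equation*}
  B(a/n,r_n)\subset B(a'/n',2r_{n'})\subset E,
\end{equation*}
and this holds for fewer than $\alpha n$ values of $a$ because
$n\notin\mathcal B$.

A new fraction lies outside all earlier balls, and the radii do not
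increase. So the balls attached to new fractions become pairwise
disjoint when their radii are halved. This gives
$\sum_i2^{-i-1}\nu_i\leq 1$. By~\eqref{eq:new},
\begin{equation*}
  \sum_{k\geq k_0}2^{-k}\parens*{\delta f(S_k)-Lk}
  \leq\sum_{k\geq 1}2^{-k}(\nu_1+\dots+\nu_k)=2\sum_{i\geq 1}2^{-i}\nu_i\leq 4,
\end{equation*}
which contradicts~\eqref{eq:stilldiv}. This proves the claim, and with
it (iii).

\subsection{The bound is attained}

If $m_1<m_2<\cdots$ lie in $\cN$, then the function with
$\Psi(m_j)=1/j$ and $\Psi=0$ elsewhere has
$I(\Psi)\gg\sum_j1/j=\infty$, by Lemma~\ref{lem:lower}(a). When
$R_f=1$, any such function will do.

Suppose $R_f<1$, and let $R_f<z<\alpha<1$. The series
$\sum z^{f(n)}$ diverges over $\cN$ and converges over $\cN_2$, so it
diverges over $\cN_1$. For large $n\in\cN_1$,
\begin{equation*}
  \PP\parens*{P_n\subset[1,\alpha n]}
  =\prod_{i=0}^{f(n)-1}\frac{\lfloor\alpha n\rfloor-i}{n-i}
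  \geq\parens*{\alpha-n^{-1/2}}^{f(n)}\geq z^{f(n)}.
\end{equation*}
These events are independent, so almost surely infinitely many of them
occur. Apply this to each term of a sequence $\alpha_j$ decreasing to
$R_f$. Almost surely we can then choose the $m_j$ so that
$P_{m_j}\subset[1,\alpha_jm_j]$. The resulting $\Psi$ has
$W^P(\Psi)\subset[0,R_f]$, and by (iii) the measure of this set is
exactly $R_f$.\qed

\section{Proofs of Theorems~\ref{thm:phi}, \ref{thm:which}, \ref{thm:monotone}, and~\ref{thm:hausdorff}}
\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
  We construct disjoint sets $T_1,T_2,\dots$ using
  Lemma~\ref{lem:block}. At stage $i$, first choose $L$ with
  $L^{-c_1}\leq 2^{-i}$. Then choose $u$ so large that
  $3\cdot 2^{-u/2}\leq L^{-2c_2}$ and that $2^u$ exceeds every element
  of the earlier sets. Let $T_i$ be the resulting set.
  By~\eqref{eq:blockphi} and~\eqref{eq:blockV}, with $m=1$ and
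  $f=\varphi$,
  \begin{equation*}
    V(T_i)\leq 2M_i,\qquad\textrm{where}\qquad
    M_i=\sum_{n\in T_i}\frac{\varphi(n)^2}{n}.
  \end{equation*}
  Let $\Psi=1/(i^2M_i)$ on $T_i$, and let $\Psi=0$ off these
  sets. Then $I(\Psi)\leq\sum_i2/i^2<\infty$, so $W^P(\Psi)$ is almost
  surely null by Theorem~\ref{thm:main}(i). Since
  $\varphi(n)/n\leq 2^{-i}$ on $T_i$, for every $\theta<1$ we have
  \begin{equation*}
    \sum_{n\in T_i}\parens*{\frac{\varphi(n)}{n}}^{\theta}\varphi(n)\Psi(n)
    \geq\frac{2^{i(1-\theta)}}{i^2},
  \end{equation*}
  and~\eqref{eq:theta} follows.

  Conversely, let $\Psi$ be any function satisfying~\eqref{eq:theta}
  with $\theta=1$. Since $\varphi(n)^2/n\gg 1$, the function
  $\min\set{1,\Psi}$ satisfies it too, and~\eqref{eq:Vtrivial} gives
  $I(\Psi)=\infty$. As $R_\varphi=1$, Theorem~\ref{thm:main}(iii)
  gives full measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:which}]
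  If $V(S)\geq\kappa f(S)$ for all finite $S$, then the same holds for
  all $S$, and
  \begin{equation}\label{eq:compare}
    \kappa\sum_nf(n)\min\set{1,\Psi(n)}\leq I(\Psi)\leq\sum_nf(n)\Psi(n).
  \end{equation}
  The two series converge or diverge together. If also $R_f=1$,
  then~\eqref{eq:law} follows from Theorem~\ref{thm:main}.

  If $R_f<1$, then the function in the last sentence of
  Theorem~\ref{thm:main} violates~\eqref{eq:law}. Suppose instead that
  $V(S)/f(S)$ takes arbitrarily small values on nonempty finite sets
  $S\subset\cN$. Since $V(S)\geq 1$, a small ratio forces $f(S)$ to be
  large. Removing $[N]$ from $S$ lowers $f(S)$ by at most $N^2$, so
  there are such sets beyond any given $N$. Choose pairwise disjoint
  ones $T_1,T_2,\dots$ with $V(T_i)\leq 2^{-i}f(T_i)$. Let
  $\Psi=1/f(T_i)$ on $T_i$ and $\Psi=0$ elsewhere. Then
  $\sum f(n)\Psi(n)=\infty$ and $I(\Psi)\leq 1$, so~\eqref{eq:law}
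  almost surely fails. This proves the first assertion.

  For any $f$, the first condition in~\eqref{eq:window} implies
  $R_f=1$, and the second implies that $\kappa$ exists, by
  Lemma~\ref{lem:lower}(b). It remains to prove the converses for
  non-decreasing $f$.

  Suppose $R_f=1$, and let $0<z<1$. The terms of the convergent series
  $\sum_{n\in\cN}z^{f(n)}$ are non-increasing, so $nz^{f(n)}\to
  0$. Hence $f(n)\geq\log n/\log(1/z)$ for large $n$. Letting
  $z\to 1$ shows that $f(n)/\log n\to\infty$.

  Finally, suppose that the second condition in~\eqref{eq:window}
  fails, and fix an integer $L\geq 2$. There are arbitrarily large
  integers $X$ with $f(X)\geq X(\log X)^{-1/(8L)}$. For these,
  monotonicity gives
  \begin{equation}\label{eq:dense}
    \rho(n)\geq\tfrac14(\log X)^{-1/(8L)}\qquad(X\leq n<4X).
  \end{equation}
  Apply Lemma~\ref{lem:block} with
  $u=\lfloor(\log\log X)/(2L\log 2)\rfloor$. For large $X$ we have
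  \begin{equation*}
    Y\leq 4^{\sqrt{\log X}}\leq X\qquad\textrm{and}\qquad
    2^{-u/2}\leq 2(\log X)^{-1/(4L)}.
  \end{equation*}
  With $m=\lceil X/Y\rceil$, the set $mT$ lies in
  $[X,4X)$. Now~\eqref{eq:blockphi}, \eqref{eq:blockV},
  and~\eqref{eq:dense} give
  \begin{equation*}
    \frac{V(mT)}{f(mT)}\leq L^{-c_1}+24(\log X)^{-1/(8L)}.
  \end{equation*}
  Letting $X\to\infty$ and then $L\to\infty$, we conclude that no
  $\kappa$ exists.
\end{proof}

\begin{remark*}
  In the last step, monotonicity of $f$ was used only to
  obtain~\eqref{eq:dense}. So~\eqref{eq:law} also fails for some
  $\Psi$ whenever $f(n)\geq n/(\log n)^{o(1)}$, monotonic or not.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
  If $\Psi$ is non-increasing, then the sets $\set{\Psi>t}$ are
  initial segments of $\NN$. So the condition in the theorem
  gives~\eqref{eq:compare}, and~\eqref{eq:law} follows from parts (i)
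  and (ii) of Theorem~\ref{thm:main}.

  If the condition fails, choose $N_1<N_2<\cdots$ with
  $1\leq V([N_i])\leq 2^{-i}f([N_i])$. The function
  $\Psi=\sum_i\bone_{[N_i]}/f([N_i])$ is non-increasing and at most
  $1$. It has $\sum f(n)\Psi(n)=\infty$ and
  $I(\Psi)=\sum_iV([N_i])/f([N_i])\leq 1$. So~\eqref{eq:law} almost
  surely fails.

  The case $f(n)=O(n/(\log n)^c)$ is covered by
  Lemma~\ref{lem:lower}(b). Suppose that $f$ is non-decreasing. Since
  $V([N])\geq f([N])/N$, we may assume that $N$ is large. Put
  $H=\lfloor\sqrt N/2\rfloor$ and $J=[N]\setminus[N-H]$. Each
  $d\geq H$ has at most one multiple in $J$, so
  \begin{equation*}
    V([N])\geq V(J)\geq\sum_{n\in J}\rho(n)\sum_{d\mid n,\ d\geq H}\varphi(d)
    \geq\sum_{n\in J}\rho(n)(n-H^2)\geq\tfrac12f(J).
  \end{equation*}
  On $[N]$, the function $f^*(n)=\min\set{f(n),f(N-H)}$ is a
  non-negative combination of indicators of intervals $[M,N]$ with
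  $M\leq N-H$. The average of $\varphi(n)/n$ over any such interval is
  $\gg 1$, because
  $\sum_{n\leq x}\varphi(n)/n=6x/\pi^2+O(\log 2x)$ for $x\geq 1$.
  By~\eqref{eq:Vtrivial},
  \begin{equation*}
    V([N])\geq\sum_{n\leq N}\frac{\varphi(n)}{n}f^*(n)\gg\sum_{n\leq N}f^*(n)\geq f([N-H]).
  \end{equation*}
  The two bounds together give $V([N])\gg f([N])$.

  For the last assertion we adapt the example of Duffin and
  Schaeffer~\cite{DS}. Let $m_1=1$, $N_i=m_i\cdot i!$, and
  $m_{i+1}=N_i^2+1$. Put $T_i=\set{m_id: d\mid i!}$. Let $f(n)=n$ on
  the sets $T_i$ and $f(n)=1$ elsewhere. Every element of $T_i$
  divides $N_i$, so $V(T_i)\leq N_i$. For $i\geq 2$, subadditivity
  gives $V([N_i])\leq N_{i-1}^2+V(T_i)+N_i\leq 3N_i$. On the other
  hand, $f([N_i])\geq\sum_{j\leq i}N_i/j\geq N_i\log i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hausdorff}]
  Fix a $P$ for which Theorem~\ref{thm:main} and~\eqref{eq:distinct}
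  hold. The Mass Transference Principle~\cite{BV} says that if
  $r_i\to 0$, $h(r)/r$ is monotonic, and $\limsup B(x_i,h(r_i))$ has
  full Lebesgue measure, then $\limsup B(x_i,r_i)$ has
  $\mathcal H^h$-measure $\mathcal H^h([0,1])$. If
  $I(h\circ\Psi)=\infty$, then $W^P(h\circ\Psi)$ has full measure, and
  the divergence case follows.

  If $I(h\circ\Psi)<\infty$, then the levels $S_k$ of $h\circ\Psi$ are
  finite. For $k\geq 2$ with $S_k$ nonempty, the balls
  $B(a/n,\Psi(n))$ with $n\in S_k$ and $a\in P_n$ are covered by
  $D(S_k)$ balls of radius $r_k=\max_{S_k}\Psi$, and
  $h(r_k)\leq 2^{1-k}$. By~\eqref{eq:levels} and~\eqref{eq:distinct},
  $\sum_kD(S_k)h(r_k)<\infty$. Every tail of this family of balls
  covers $W^P(\Psi)$, so $\mathcal H^h(W^P(\Psi))=0$.
\end{proof}

\end{document}
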